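\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\nrd}{Nrd}
\DeclareMathOperator{\trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ad}{Ad}

\title{On Shapiro's conjecture in characteristic two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Mahmoudi and Nokhodkar on split tensor products of quaternion algebras with involution in characteristic two is proved by writing down an orthogonal basis.
\end{abstract}

\maketitle

\section{Introduction}
A conjecture of D. B. Shapiro \cite[Ch. 9]{shapiro}, equivalent to his Pfister factor conjecture, asserts the following:

\medskip
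\emph{If a tensor product of quaternion algebras with involution of the first kind is split, then it is isomorphic, as an algebra with involution, to such a product in which every factor is split.}
\medskip

Becher \cite{becher} settled it for fields of characteristic not $2$.
The case of characteristic $2$ is due to Mahmoudi and Nokhodkar \cite[(4.6)]{mn}, who showed in addition that for an orthogonal involution the discriminants of the factors can be preserved.
Their proof is an induction on the number of factors.
It passes to a centralizer defined over an inseparable quadratic extension, descends the resulting factors to the base field, and identifies the remaining factor by a lemma on alternating elements of subalgebras.
The orthogonal case is also contained in two later and more extensive developments: Dolphin's theory of the Pfister invariant \cite[(7.5)]{dolphin}, and the classification theorem \cite[(6.5)]{mn2}, obtained by means of Frobenius subalgebras.

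The aim of this note is to obtain the full theorem from the computation of one Gram matrix.
Suppose that the involution is orthogonal and adjoint to a form $b$.
Take a nonzero alternating element $u_i$ in each of the $n$ factors and any vector $v$ with $b(v,v)\neq0$.
Then the $2^n$ vectors $u_1^{\varepsilon_1}\cdots u_n^{\varepsilon_n}v$, $\varepsilon_i\in\{0,1\}$, are an orthogonal basis, and in this basis $b$ is a scalar multiple of the required Pfister form.
No induction, field extension, centralizer or descent is needed, and the argument does not depend on which factors are split or on whether $b$ is isotropic.

The ingredients have appeared before.
An element $u_i$ drives the induction in \cite{mn}.
The fact that products of distinct $u_i$ are alternating underlies the \emph{alternating generators} of \cite[\S5]{mn2}, where the Pfister invariant is realized as a form on the algebra $F[u_1,\dots,u_n]$.
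In \cite[(3.11)]{nokhodkar}, Nokhodkar uses the identity in (\ref{zero}) below and evaluates at a vector with $b(v,v)=1$, in order to compare the values of his alternator form with those of $b$.
What is added here, and to our knowledge is new, is the observation that evaluation at such a vector is an isometry from $F[u_1,\dots,u_n]$ onto the whole space, so that it proves the theorem by itself.
For symplectic involutions we give the usual argument, as in \cite{becher} and \cite{mn}.

\section{Preliminaries}
We work over a field $F$ of characteristic $2$, and all involutions are of the first kind.
This section lists the textbook facts that will be used.

Let $b$ be a nondegenerate symmetric bilinear form on a finite dimensional $F$-vector space $V$.
Its \emph{adjoint involution} $\ad_b$ on $\End_F(V)$ is determined by
$$b(\ad_b(f)v,w)=b(v,fw)\qquad(f\in\End_F(V),\ v,w\in V),$$
and it does not change when $b$ is multiplied by a nonzero scalar.
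Every involution on $\End_F(V)$ arises in this way; it is \emph{symplectic} if $b$ is alternating, i.e., $b(v,v)=0$ for all $v$, and \emph{orthogonal} otherwise (see \cite[p. 1, (2.1) and (2.5)]{knus}).
Isometric forms have isomorphic adjoint involutions, and one checks on pure tensors that
\begin{equation}\label{tensor}
(\End_F(V\otimes V'),\ad_{b\otimes b'})\simeq(\End_F(V),\ad_b)\otimes(\End_F(V'),\ad_{b'}).
\end{equation}

If $b$ has Gram matrix $G$, then $\ad_b$ is the map $X\mapsto G^{-1}X^tG$.
Hence the alternating plane $h$ with Gram matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and the diagonal form $\langle\alpha,1\rangle\simeq\langle1,\alpha\rangle$, $\alpha\in F^\times$, have the following respective adjoint involutions on $M_2(F)$:
$$\gamma\begin{pmatrix}p&q\\r&s\end{pmatrix}=\begin{pmatrix}s&q\\r&p\end{pmatrix},\qquad
T_\alpha\begin{pmatrix}p&q\\r&s\end{pmatrix}=\begin{pmatrix}p&r\alpha^{-1}\\q\alpha&s\end{pmatrix}.$$

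For a central simple $F$-algebra with involution $(A,\sigma)$, the \emph{alternating} elements are those of the subspace $\alt(A,\sigma)=\{x+\sigma(x)\mid x\in A\}$.
They are fixed by $\sigma$, and their reduced trace is zero because $\trd\circ\,\sigma=\trd$ (see \cite[(2.2)]{knus}).
The involution is symplectic if $1\in\alt(A,\sigma)$ and orthogonal if not (see \cite[(2.6)]{knus}).
A quaternion algebra with orthogonal involution $(Q,\sigma)$ contains an invertible alternating element $u$, and its \emph{discriminant} is by definition $\disc\sigma=\nrd(u)F^{\times2}$ (see \cite[(2.8), (7.1) and (7.2)]{knus}).

\section{An orthogonal basis for split products}

\begin{rem}\label{square}
If $(Q,\sigma)$ is a quaternion algebra with orthogonal involution and $\disc\sigma=\alpha F^{\times2}$, then $u^2=\alpha$ for some $u\in\alt(Q,\sigma)$.
Indeed, an invertible alternating element $u$ can be scaled so that $\nrd(u)=\alpha$, and then $u^2=\trd(u)u+\nrd(u)=\alpha$.
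\end{rem}

\begin{lem}\label{zero}
If $f\in\alt(\End_F(V),\ad_b)$, then $b(v,fv)=0$ for every $v\in V$.
\end{lem}

\begin{proof}
Write $f=g+\ad_b(g)$. Then $b(v,fv)=b(v,gv)+b(gv,v)=0$.
\end{proof}

\begin{thm}[{Mahmoudi--Nokhodkar \cite[(4.6)]{mn}}]\label{main}
Let $F$ be a field of characteristic $2$ and let $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma_i)$ be a tensor product of quaternion $F$-algebras with involution of the first kind such that $A$ is split.
\begin{itemize}
\item[(a)] For $\sigma$ symplectic, $(A,\sigma)\simeq\bigotimes_{i=1}^n(M_2(F),\gamma)$.
\item[(b)] For $\sigma$ orthogonal, every $\sigma_i$ is orthogonal and $(A,\sigma)\simeq\bigotimes_{i=1}^n(M_2(F),T_{\alpha_i})$ for any $\alpha_1,\dots,\alpha_n\in F^\times$ with $\disc\sigma_i=\alpha_iF^{\times2}$.
\end{itemize}
\end{thm}

\begin{proof}
Identify $(A,\sigma)$ with $(\End_F(V),\ad_b)$, where $\dim V=2^n$, and regard the $Q_i$ as mutually commuting subalgebras of $A$.
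By the isomorphism \eqref{tensor} it suffices to show that, up to a scalar, $b$ is isometric to $h^{\otimes n}$ in case (a) and to $\langle1,\alpha_1\rangle\otimes\cdots\otimes\langle1,\alpha_n\rangle$ in case (b).

(a) The forms $b$ and $h^{\otimes n}$ are nondegenerate, alternating and of the same dimension.
Both have symplectic bases, so they are isometric.

(b) As $1\notin\alt(A,\sigma)\supseteq\alt(Q_i,\sigma_i)$, every $\sigma_i$ is orthogonal.
Using (\ref{square}), choose $u_i=x_i+\sigma(x_i)$ with $x_i\in Q_i$ and $u_i^2=\alpha_i$.
For $I\subseteq\{1,\dots,n\}$ put
$$u_I=\prod_{i\in I}u_i,\qquad\alpha_I=\prod_{i\in I}\alpha_i,$$
empty products being $1$.
The $u_i$ commute and are fixed by $\sigma$, so $\sigma(u_I)=u_I$ and $u_I^2=\alpha_I$.
If $I\neq J$, take an index $i$ lying in exactly one of the two sets.
Then $u_Iu_J=u_is$, where $s$ is a product of elements $u_j$ with $j\neq i$.
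Since $s$ is fixed by $\sigma$ and commutes with $Q_i$, we get
$$u_Iu_J=x_is+\sigma(x_is)\in\alt(A,\sigma).$$

The form $b$ is not alternating, so after scaling it we have $b(v,v)=1$ for some $v\in V$.
By (\ref{zero}),
$$b(u_Iv,u_Jv)=b(v,u_Iu_Jv)=\begin{cases}\alpha_I&\text{if }I=J,\\0&\text{if }I\neq J.\end{cases}$$
Thus the $2^n$ vectors $u_Iv$ have an invertible Gram matrix, and therefore form a basis of $V$.
In this basis $b$ is diagonal with entries $\alpha_I$, that is, $b\simeq\langle1,\alpha_1\rangle\otimes\cdots\otimes\langle1,\alpha_n\rangle$.
\end{proof}

\begin{rem}
The proof rests on the $u_i$ being symmetric and alternating at once.
In characteristic not $2$ they are skew-symmetric, so $u_1u_2$ is symmetric and $b(v,u_1u_2v)$ need not vanish.
In that setting the discriminants cannot always be preserved.
For example, let $\tau$ be the orthogonal involution on the real quaternions $\mathbb{H}$ with $\tau(i)=-i$ and $\tau(j)=j$.
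It has the same discriminant as the transpose $t$ on $M_2(\mathbb{R})$.
Yet the split product $(\mathbb{H},\tau)\otimes(\mathbb{H},\tau)$ is not isomorphic to $(M_2(\mathbb{R}),t)\otimes(M_2(\mathbb{R}),t)$, because its symmetric element $j\otimes1$ has square $-1$, which is impossible for a real symmetric matrix.
\end{rem}

\end{document}
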